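\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sg}{\mathfrak{sg}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\dLie}{d_{\mathrm{Lie}}}
\newcommand{\DLie}{D_{\mathrm{Lie}}}

\title{\bf Jets and the Chiral Equivariant\\ Lie Algebroid Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given of Okumura's theorems on the chiral equivariant Lie algebroid cohomology. The chiral Lie algebroid complex is realized as an algebra of functions on jets. Its differential and its $\sg[t]$-module structure are obtained from the classical Cartan calculus by one formula. For a torus, the chiral basic and chiral equivariant cohomologies of a chiral $W^*$-module are identified by one change of variables, which splits off an acyclic tensor factor from the equivariant complex. The computations for transformation Lie algebroids and Poisson-Lie groups follow.
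\end{abstract}

\tableofcontents

\section{Introduction}
Malikov-Schechtman-Vaintrob \cite{MSV} enlarged the de Rham complex to a sheaf of vertex superalgebras, the \textit{chiral de Rham complex}. Lian-Linshaw \cite{LL} built an equivariant theory for it, in which the Weil algebra is replaced by the semi-infinite Weil complex $\cW(\g)$ of Feigin-Frenkel \cite{FF}. Lian-Linshaw-Song \cite{LLS} extended this \textit{chiral equivariant cohomology} to $\sg[t]$-modules. Their main new example was the commutative subalgebra of the chiral de Rham complex generated by the differential forms.

On the classical side, Ginzburg \cite{Gin} defined equivariant cohomology for Poisson manifolds and Lie algebroids. Okumura \cite{Oku} combined the two theories. His main result is the following construction \cite[Theorems 5.24 and 6.3]{Oku}.
\begin{itemize}
\item[(A)] The complex of a Lie algebroid $A$ is the weight $0$ part of a differential degree-weight-graded vertex superalgebra, the \textit{chiral Lie algebroid complex}. Every Lie algebra morphism $\g\to\Gamma(A)$ makes the latter a differential $\sg[t]$-module.
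\end{itemize}
He computes the resulting cohomology by means of two further theorems \cite[Theorems 3.9 and 6.6]{Oku}.
\begin{itemize}
\item[(B)] If $G$ is a torus and $\cA$ is a chiral $W^*$-module, then $\mathbf{H}_{bas}(\cA)\cong\mathbf{H}_G(\cA)$ canonically.
\item[(C)] The chiral complex of a transformation Lie algebroid is a chiral $W^*$-module.
\end{itemize}
His proof of (A) uses a $\beta\gamma$-$bc$ system on each chart, a gluing theory for ind-objects, and operator product expansions. His proof of (B) uses two Mathai-Quillen conjugations, the small chiral Cartan model, and separate inductions for surjectivity and injectivity. We know of no other proofs in the literature.

In this paper, we prove (A), (B) and (C) under the same hypotheses without these tools. For (A), we adjoin formal derivatives $T^k\omega$ to the algebra of forms on $A$, and we put $\omega(z)=e^{zT}\omega$. A derivation $\delta$ of the forms has prolongations $\delta_{(n)}$, $n\ge0$, determined by
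$$
\delta_{(n)}\,\omega(z)=z^n(\delta\omega)(z).
$$
Applying this formula twice gives $[\delta_{(m)},\epsilon_{(n)}]=[\delta,\epsilon]_{(m+n)}$, so each relation required in (A) is a prolonged classical relation. The same formula gives (C). For (B), we subtract the operators $c,\gamma$ on $\cA$ from the generators $c,\gamma$ of $\cW(\g)$. This substitution is an isomorphism of complexes
$$
\cW(\g)\otimes\cA_{bas}\cong(\cW(\g)\otimes\cA)_{bas},
$$
and (B) follows because $\cW(\g)$ is a Koszul complex.

Both arguments rest on familiar ideas. Functions on jet spaces form commutative vertex algebras \cite{Bor,FBZ}. For the tangent bundle, this description of the complex is in \cite[Section 3]{LLS}; see also \cite{MST}. The $\delta_{(n)}$ are super versions of Morimoto's lifts of vector fields \cite{Mor} and of the $\g[t]$-action on arc spaces used in \cite{LSS}. Vaintrob \cite{Vai} described Lie algebroids as homological vector fields, and the first-order prolongation of such a field appears in \cite{Vor}. Statement (B) is the chiral form of a theorem of Cartan (\cite{Car}, \cite[Theorem 4.3.1]{GS}). Our substitution uses the classical fact that the difference of two connections is horizontal. The closest arguments known to us are Nicolaescu's proof of Cartan's theorem by transgression \cite{Nic}, and the observation of Alekseev-Meinrenken \cite[Section 3.3]{AM} that the Koszul homotopy of the Weil algebra is equivariant once the constant terms of the contractions are removed. Those papers construct equivariant homotopies. In our situation an isomorphism does the work.

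Section 2 fixes the definitions, and Section 3 proves (B). In Section 4 we construct the chiral Lie algebroid complex. In Section 5 we complete the proof of (A), check that our objects are those of \cite{Oku}, and prove (C) and its consequences. No result of \cite{Oku} is used.

\vspace{10pt}
The ground field $\K$ is $\mathbb{R}$ or $\mathbb{C}$. Manifolds are smooth, and functions and vector bundles are taken over $\K$. Brackets, derivations and tensor products of operators obey the Koszul sign rule. Actions are assumed to respect all gradings.

\section{Preliminaries}
\subsection{Commutative Vertex Superalgebras}
Our reference for vertex superalgebras is \cite{FBZ}. We write $\vac$ for the vacuum, $T$ for the translation operator, and $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$. On every module we have the commutator formula
\begin{equation}\label{eq:comm}
[a_{(n)},Y(b,z)]=\sum_{j\ge0}\binom{n}{j}z^{n-j}\,Y(a_{(j)}b,z).
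\end{equation}
A \textit{degree-weight-grading} is a bigrading in which $\vac$ has degree and weight $0$, and $a_{(n)}b$ has degree $\deg a+\deg b$ and weight $\mathrm{wt}\,a+\mathrm{wt}\,b-n-1$.

A unital supercommutative algebra with an even derivation $T$ is a vertex superalgebra, with
\begin{equation}\label{eq:Y}
Y(a,z)b=a(z)\,b,\qquad a(z):=e^{zT}a.
\end{equation}
The vertex superalgebras whose fields supercommute are exactly those of this form, and their morphisms are the algebra morphisms commuting with $T$ \cite{Bor,FBZ}. The map $a\mapsto a(z)$ is multiplicative. An algebra derivation commuting with $T$ is a derivation of the vertex superalgebra.

\subsection{Chiral Equivariant Cohomology}
We use the definitions of \cite{LL,LLS} with the conventions of \cite{Oku}. Let $\g$ be a Lie algebra. A \textit{differential $\sg[t]$-module} is a super vector space $\cA$, graded by degree and weight, with the following operators: an odd $d$ of degree $1$ and weight $0$, and, for $\xi\in\g$ and $n\ge0$, an even $L_{\xi,(n)}$ of degree $0$ and an odd $\iota_{\xi,(n)}$ of degree $-1$. The last two are linear in $\xi$ and have weight $-n$. We require that each vector is killed by all $L_{\xi,(n)}$ and $\iota_{\xi,(n)}$ with $n$ large, and that
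\begin{equation}\label{eq:chiralCartan}
\begin{gathered}
{}[d,d]=0,\qquad [d,\iota_{\xi,(n)}]=L_{\xi,(n)},\qquad [d,L_{\xi,(n)}]=0,\\
[\iota_{\xi,(m)},\iota_{\eta,(n)}]=0,\qquad
[L_{\xi,(m)},\iota_{\eta,(n)}]=\iota_{[\xi,\eta],(m+n)},\\
[L_{\xi,(m)},L_{\eta,(n)}]=L_{[\xi,\eta],(m+n)}.
\end{gathered}
\end{equation}
The common kernel $\cA_{bas}$ of all $L_{\xi,(n)}$ and $\iota_{\xi,(n)}$ is a subcomplex. Its cohomology is the \textit{chiral basic cohomology} $\mathbf{H}_{bas}(\cA)$.

Suppose that $\g$ has a finite basis $(\xi_i)$, with $[\xi_i,\xi_j]=\sum_kC_{ij}^k\xi_k$. The \textit{semi-infinite Weil complex} $\cW=\cW(\g)$ is the free field algebra with odd generators $b^i,c^i$ and even generators $\beta^i,\gamma^i$, whose nonzero brackets are
$$
[b^i_{(m)},c^j_{(n)}]=[\beta^i_{(m)},\gamma^j_{(n)}]=\delta_{ij}\delta_{m+n,-1}.
$$
The vectors $b^i,c^i,\beta^i,\gamma^i$ have degrees $-1,1,-2,2$ and weights $1,0,1,0$. With normally ordered products understood, $\cW$ is a differential $\sg[t]$-module under
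\begin{equation}\label{eq:W}
\begin{gathered}
d_{\cW}=\Bigl(\sum_i\gamma^ib^i-\sum_{i,j,k}C_{ij}^k\bigl(\beta^k\gamma^jc^i+\tfrac12c^ic^jb^k\bigr)\Bigr)_{(0)},\\
\iota^{\cW}_{\xi_i,(n)}=b^i_{(n)},\qquad
L^{\cW}_{\xi_i,(n)}=\sum_{j,k}C_{ij}^k\bigl(b^kc^j-\beta^k\gamma^j\bigr)_{(n)}.
\end{gathered}
\end{equation}
The $c^i$ and $\gamma^i$ generate a commutative vertex subalgebra $\cW'$, which is the free supercommutative algebra on the $T^nc^i$ and $T^n\gamma^i$. It is a subcomplex, since
\begin{equation}\label{eq:dW}
d_{\cW}c^k=\gamma^k-\frac12\sum_{i,j}C_{ij}^kc^ic^j,\qquad
d_{\cW}\gamma^k=-\sum_{i,j}C_{ij}^kc^i\gamma^j.
\end{equation}

Let $G$ be a compact connected Lie group with $\g=\mathrm{Lie}(G)\otimes_{\mathbb{R}}\K$. The \textit{chiral equivariant cohomology} of $\cA$ is $\mathbf{H}_G(\cA):=\mathbf{H}_{bas}(\cW\otimes\cA)$. Here each of $d$, $L$, $\iota$ acts as the sum of its actions on the two factors.

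\section{Chiral $W^*$-Modules}
\subsection{Definition of Chiral $W^*$-Modules}
The following is \cite[Definition 3.1]{Oku}, written in the basis $(\xi_i)$.

\begin{definition}\label{df:Wstar}
A \textbf{chiral $W^*$-module} is a differential $\sg[t]$-module $\cA$ with a $\cW'$-module structure $Y^{\cA}$ such that, for all $x\in\cW'$, all $i,k$ and all $n\ge0$,
\begin{enumerate}
\item[$(1)$] $[d_{\cA},Y^{\cA}(x,z)]=Y^{\cA}(d_{\cW}x,z)$,
\item[$(2)$] $[L^{\cA}_{\xi_i,(n)},Y^{\cA}(c^k,z)]=-z^n\sum_jC_{ij}^k\,Y^{\cA}(c^j,z)$,
\item[$(3)$] $[\iota^{\cA}_{\xi_i,(n)},Y^{\cA}(c^k,z)]=z^n\delta_{ik}$.
\end{enumerate}
\end{definition}

\subsection{Commutative Cases}
Let $\g$ be commutative. The letters $p,q$ denote pairs $(i,n)$ with $n\ge0$. For $p=(i,n)$, put $L_p=L_{\xi_i,(n)}$, $\iota_p=\iota_{\xi_i,(n)}$ and $c_p=c^i_{(-n-1)}$, and define $b_p,\beta_p,\gamma_p$ in the same way as $c_p$. As a vector space, $\cW$ is the supercommutative polynomial algebra in the variables $b_p,c_p,\beta_p,\gamma_p$. We use this polynomial product throughout the subsection. The formulas \eqref{eq:W} become
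\begin{equation}\label{eq:abelian}
d_{\cW}=\sum_p\Bigl(\gamma_p\frac{\partial}{\partial c_p}-b_p\frac{\partial}{\partial\beta_p}\Bigr),\qquad
\iota^{\cW}_p=\frac{\partial}{\partial c_p},\qquad L^{\cW}_p=0.
\end{equation}

\begin{proposition}\label{prop:split}
For every chiral $W^*$-module $\cA$, there is an isomorphism of degree-weight-graded complexes
$$
\Psi:\cW\otimes\cA_{bas}\to(\cW\otimes\cA)_{bas}
$$
such that $\Psi(\vac\otimes a)=\vac\otimes a$.
\end{proposition}
\begin{proof}
Let $c^{\cA}_p,\gamma^{\cA}_p$ denote the modes $c_p,\gamma_p$ acting on $\cA$. They supercommute by \eqref{eq:comm}, and Definition \ref{df:Wstar} gives
\begin{equation}\label{eq:conn}
[d_{\cA},c^{\cA}_p]=\gamma^{\cA}_p,\quad [d_{\cA},\gamma^{\cA}_p]=0,\quad
[L^{\cA}_q,c^{\cA}_p]=0,\quad [\iota^{\cA}_q,c^{\cA}_p]=\delta_{pq}.
\end{equation}
Define an algebra morphism $\cW\to\mathrm{End}(\cW\otimes\cA)$, $w\mapsto\widetilde w$, by sending the variables to the supercommuting operators
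$$
\widetilde c_p=c_p\otimes1-1\otimes c^{\cA}_p,\quad
\widetilde\gamma_p=\gamma_p\otimes1-1\otimes\gamma^{\cA}_p,\quad
\widetilde b_p=b_p\otimes1,\quad
\widetilde\beta_p=\beta_p\otimes1.
$$
We claim that the operators $d,L_q,\iota_q$ of $\cW\otimes\cA$ satisfy
\begin{equation}\label{eq:tilde}
[d,\widetilde w]=\widetilde{d_{\cW}w},\qquad [L_q,\widetilde w]=0,\qquad[\iota_q,\widetilde w]=0.
\end{equation}
By the Leibniz rule we may assume that $w$ is a variable. The first equation is read off from \eqref{eq:abelian} and \eqref{eq:conn}. So are the other two for $b_p$, $\beta_p$ and $c_p$; in particular $[\iota_q,\widetilde c_p]=\delta_{pq}-\delta_{pq}=0$. For $\gamma_p$, apply $[d,\,\cdot\,]$ to $[L_q,\widetilde c_p]=[\iota_q,\widetilde c_p]=0$.

Now define an endomorphism of $\cW\otimes\cA$ by
$$
\Psi(w\otimes a):=\widetilde w(\vac\otimes a).
$$
It preserves degree and weight. It is bijective, because $\Psi-\mathrm{id}$ strictly lowers the polynomial degree in $\cW$ and is therefore locally nilpotent. By \eqref{eq:tilde},
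$$
d\,\Psi=\Psi\,d,\qquad L_q\Psi=\Psi\,(1\otimes L^{\cA}_q),\qquad \iota_q\Psi=\Psi\,(1\otimes\iota^{\cA}_q).
$$
Hence $\Psi$ maps the common kernel of the $1\otimes L_q^{\cA}$ and $1\otimes\iota_q^{\cA}$, which is $\cW\otimes\cA_{bas}$, onto $(\cW\otimes\cA)_{bas}$.
\end{proof}

\begin{theorem}\label{thm:B}
Let $G$ be a compact connected commutative Lie group, and let $\cA$ be a chiral $W^*$-module for $\g=\mathrm{Lie}(G)\otimes_{\mathbb{R}}\K$. Then $a\mapsto\vac\otimes a$ induces an isomorphism
$$
\mathbf{H}_{bas}(\cA)\cong\mathbf{H}_G(\cA).
$$
\end{theorem}
\begin{proof}
The bracket of $d_{\cW}$ with $\sum_p(c_p\,\partial/\partial\gamma_p-\beta_p\,\partial/\partial b_p)$ is multiplication by the polynomial degree. Hence $H(\cW)=\K\vac$. Apply Proposition \ref{prop:split} and the K\"unneth formula.
\end{proof}

\section{Chiral Lie Algebroid Cohomology}
\subsection{Lie Algebroids}
For a vector bundle $E$ on a manifold $M$, let $\Omega_E$ be the sheaf of sections of $\bigwedge E^*$.

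A \textit{Lie algebroid} is a vector bundle $A$ with a bundle map $\rho:A\to TM$ and a Lie bracket on $\Gamma(A)$ satisfying $[X,fX']=f[X,X']+\rho(X)(f)X'$. The sheaf $\Omega_A$ has a derivation $\dLie$ of degree $1$, given on functions and $1$-forms by
\begin{gather*}
(\dLie f)(X)=\rho(X)f,\\
(\dLie\omega)(X,X')=\rho(X)\omega(X')-\rho(X')\omega(X)-\omega([X,X']).
\end{gather*}
Each $X\in\Gamma(A)$ gives two more derivations, the contraction $\iota_X$ and the Lie derivative $L_X$. We use the classical Cartan relations (see \cite{Mac}):
\begin{equation}\label{eq:Cartan}
\begin{gathered}
{}[\dLie,\dLie]=0,\qquad[\dLie,\iota_X]=L_X,\qquad[\dLie,L_X]=0,\\
[\iota_X,\iota_{X'}]=0,\qquad[L_X,\iota_{X'}]=\iota_{[X,X']},\qquad[L_X,L_{X'}]=L_{[X,X']}.
\end{gathered}
\end{equation}

\subsection{Jet Algebras for Vector Bundles}
A \textit{chart} of $E$ on an open set $U$ is a list $u=(u^\alpha)$ consisting of coordinates $x^i$ on $U$ and a frame $\theta^j$ of $E^*|_U$.

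\begin{lemma}\label{lem:der}
Let $N$ be an $\Omega_E(U)$-module that is free over $C^\infty(U)$. A derivation $\Omega_E(U)\to N$ that kills every $u^\alpha$ is zero.
\end{lemma}
\begin{proof}
Restrict the derivation to $C^\infty(U)$ and take its components in a basis of $N$. These are derivations of $C^\infty(U)$, that is, vector fields. They kill the coordinates, so they vanish. Finally, $C^\infty(U)$ and the $\theta^j$ generate $\Omega_E(U)$.
\end{proof}

Put $u^\alpha_0=u^\alpha$. For $k\ge1$, adjoin free supercommuting variables $u_k^\alpha$ of weight $k$, with the same degree and parity as $u^\alpha$, and set
$$
\cJ_u(U):=\Omega_E(U)[\,u^\alpha_k: k\ge1\,],\qquad
T:=\sum_{\alpha}\sum_{k\ge0}(k+1)\,u^\alpha_{k+1}\frac{\partial}{\partial u^\alpha_k}.
$$
Then $u^\alpha(z)=\sum_ku^\alpha_kz^k$ in the notation of \eqref{eq:Y}. In particular, the coefficients of the series $\omega(z)$, $\omega\in\Omega_E(U)$, generate the algebra $\cJ_u(U)$.

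\begin{lemma}\label{lem:chart}
For two charts $u,v$ on $U$, there is a unique algebra morphism $\vartheta_{vu}:\cJ_u(U)\to\cJ_v(U)$ that is the identity on $\Omega_E(U)$ and commutes with $T$.
\end{lemma}
\begin{proof}
It must send $u^\alpha_k$ to $T^ku^\alpha/k!$, computed in $\cJ_v(U)$. Define $\vartheta=\vartheta_{vu}$ by this rule. Then $\vartheta T-T\vartheta$ is a derivation along $\vartheta$ that kills $u_k^\alpha$ for all $k\ge0$. It kills $\Omega_E(U)$ by Lemma \ref{lem:der}, so it is zero.
\end{proof}

The maps $\vartheta_{vu}$ preserve degree and weight and commute with restriction. By uniqueness, $\vartheta_{uu}=\mathrm{id}$ and $\vartheta_{wv}\vartheta_{vu}=\vartheta_{wu}$. The weight $n$ part of $\cJ_u(U)$ is a free $C^\infty(U)$-module of finite rank, so in weight $n$ these maps are the transition functions of a vector bundle on $M$. Let $\cJ_E[n]$ be its sheaf of sections, and put
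$$
\cJ_E(V):=\bigoplus_{n\ge0}\cJ_E[n](V)\qquad(V\subset M\text{ open}).
$$
The product and $T$ are homogeneous and independent of the chart. By \eqref{eq:Y}, $\cJ_E$ is thus a presheaf of degree-weight-graded vertex superalgebras, with $\cJ_E[0]=\Omega_E$.

\subsection{Chiral Lie Algebroid Complex}

\begin{proposition}\label{prop:lift}
Let $\delta$ be a homogeneous derivation of the sheaf $\Omega_E$, and let $n\ge0$. There is a unique derivation $\delta_{(n)}$ of $\cJ_E$ such that
\begin{equation}\label{eq:lift}
\delta_{(n)}\,\omega(z)=z^n(\delta\omega)(z)
\end{equation}
for all local sections $\omega$ of $\Omega_E$. It has weight $-n$ and the same degree and parity as $\delta$. If $\epsilon$ is another homogeneous derivation, then
\begin{equation}\label{eq:bracket}
[\delta_{(m)},\epsilon_{(n)}]=[\delta,\epsilon]_{(m+n)},\qquad
[\delta_{(n)},T]=n\,\delta_{(n-1)},
\end{equation}
where the last expression is $0$ for $n=0$.
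\end{proposition}
\begin{proof}
Equation \eqref{eq:lift} prescribes $\delta_{(n)}$ on local generators. This gives uniqueness and the gradings. It also shows that local solutions agree on overlaps, so they glue weight by weight.

In a chart, let $g_k^\alpha$ be the coefficient of $z^k$ in $z^n(\delta u^\alpha)(z)$, and put $\delta_{(n)}=\sum_{\alpha,k}g^\alpha_k\,\partial/\partial u^\alpha_k$. Write $\Delta(\omega)=\sum_{k\ge0}\Delta_k(\omega)z^k$ for the difference of the two sides of \eqref{eq:lift}. Then $\Delta(u^\alpha)=0$ and
$$
\Delta(\omega\eta)=\Delta(\omega)\,\eta(z)+(-1)^{|\delta||\omega|}\omega(z)\,\Delta(\eta).
$$
If $\Delta_j=0$ for all $j<k$, then $\Delta_k$ is a derivation $\Omega_E(U)\to\cJ_u(U)$, and it vanishes by Lemma \ref{lem:der}. Hence $\Delta=0$.

The identities \eqref{eq:bracket} compare derivations, so it is enough to apply them to $\omega(z)$. The first follows from $\delta_{(m)}\epsilon_{(n)}\omega(z)=z^{m+n}(\delta\epsilon\omega)(z)$. The second follows by differentiating \eqref{eq:lift} in $z$, since $\frac{d}{dz}\omega(z)=T\omega(z)$.
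\end{proof}

\begin{theorem}\label{thm:A1}
Let $A$ be a Lie algebroid on $M$, and put $\DLie:=(\dLie)_{(0)}$. Then $(\cJ_A(M),\DLie)$ is a differential degree-weight-graded vertex superalgebra. Its weight $0$ part is $(\Omega_A(M),\dLie)$.
\end{theorem}
\begin{proof}
The odd derivation $\DLie$ has degree $1$ and weight $0$, and it extends $\dLie$. By \eqref{eq:bracket}, it commutes with $T$ and satisfies $2\DLie^2=[\dLie,\dLie]_{(0)}=0$.
\end{proof}

The cohomology of this complex is the \textit{chiral Lie algebroid cohomology} of $A$.

\section{Chiral Equivariant Lie Algebroid Cohomology}
\subsection{The $\sg[t]$-Module Structure}

\begin{theorem}\label{thm:A2}
Let $A$ be a Lie algebroid on $M$, let $\g$ be any Lie algebra, and let $\g\to\Gamma(A)$, $\xi\mapsto X_\xi$, be a Lie algebra morphism. Then the operators
$$
L_{\xi,(n)}:=(L_{X_\xi})_{(n)},\qquad \iota_{\xi,(n)}:=(\iota_{X_\xi})_{(n)}
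$$
make $(\cJ_A(M),\DLie)$ a differential $\sg[t]$-module.
\end{theorem}
\begin{proof}
Proposition \ref{prop:lift} gives the required gradings and turns \eqref{eq:Cartan} into \eqref{eq:chiralCartan}. There are no negative weights, so these operators kill the vectors of weight $k$ whenever $n>k$.
\end{proof}

If $\g=\mathrm{Lie}(G)\otimes_{\mathbb{R}}\K$ with $G$ compact and connected, the \textit{chiral equivariant Lie algebroid cohomology} of $A$ is $H_{\mathrm{ch},G}(A):=\mathbf{H}_G(\cJ_A(M))$.

\begin{remark}
The second identity in \eqref{eq:bracket} gives
$$
[\delta_{(n)},Y(a,z)]=\sum_{j\ge0}\binom nj z^{n-j}\,Y(\delta_{(j)}a,z).
$$
By \eqref{eq:comm}, the operators $L$ and $\iota$ obey the same rule on $\cW$, and hence on $\cW\otimes\cJ_A(M)$. The basic subspaces of $\cJ_A(M)$ and $\cW\otimes\cJ_A(M)$ are therefore vertex subalgebras, and their cohomologies are vertex superalgebras. In weight $0$ only the operators with $n=0$ act, and we recover the classical basic and equivariant cohomologies.
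\end{remark}

\subsection{Comparison with Okumura's Construction}
In \cite{Oku} the complex is presented as a \textit{VSA-inductive sheaf} $\Omega^{\gamma c}_{\mathrm{ch}}(A)$. This means an inductive system of sheaves with injective transition maps, together with a vacuum, a translation operator and products that make the limit presheaf a presheaf of vertex superalgebras. The sheaves $\cJ_A[\le N]:=\bigoplus_{n\le N}\cJ_A[n]$ form such a system, because all our operations are homogeneous. This subsection only matches the two sets of definitions; no other proof depends on it.

On a chart, Okumura starts from the smooth $\beta\gamma$-system of Lian-Linshaw. It is generated by vectors $\beta^i$ of weight $1$ and by $C^\infty(U)$ in weight $0$, with $\beta^i_{(0)}f=\partial f/\partial x^i$. It has no negative weights. Its vertex subalgebra generated by $C^\infty(U)$ is the polynomial ring $C^\infty(U)[T^kx^i:k\ge1]$, with $Tf=\sum_i(Tx^i)\,\partial f/\partial x^i$. (See \cite[Section 2.5]{LL} and \cite[Example 2.3]{LLS}; the real case follows by complexification.) He tensors it with a $bc$-system, whose generators we denote by $b^j,\theta^j$. His definitions are then as follows.
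\begin{itemize}
\item The local model of $\Omega^{\gamma c}_{\mathrm{ch}}(A)$ is the vertex subalgebra generated by $\Omega_A(U)$, filtered by weight.
\item The gluing maps are vertex superalgebra morphisms equal to the identity on $\Omega_A$.
\item The differential is $Q_{(0)}$, the contractions by $X\in\Gamma(A)$ are the $(I_X)_{(n)}$, and the Lie derivatives are the brackets of these. Here
$$
Q=\sum_{i,j}\beta^i\rho^i_j\theta^j-\frac12\sum_{j,k,l}f_{jk}^l\theta^j\theta^kb^l,\qquad I_X=\sum_jX^jb^j,
$$
where $\rho^i_j$, $f_{jk}^l$ and $X^j$ are the components of $\rho$, of the bracket and of $X$ in the chart.
\end{itemize}

\begin{proposition}
The system $(\cJ_A[\le N])_N$ is $\Omega^{\gamma c}_{\mathrm{ch}}(A)$, and the operators of Theorems \ref{thm:A1} and \ref{thm:A2} are those just listed.
\end{proposition}
\begin{proof}
The local model is $\cJ_u(U)$, and the gluing maps are ours by the uniqueness in Lemma \ref{lem:chart}.

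Let $v$ be $Q$ or $I_X$. On $\Omega_A(U)$, the mode $v_{(0)}$ is the vector field $\delta$ obtained by replacing $\beta^i,b^j$ with $\partial/\partial x^i,\partial/\partial\theta^j$, placed on the right. Thus $\delta$ is $\dLie$ or $\iota_X$. The modes $v_{(j)}$ with $j\ge1$ have negative weight, so they kill $\Omega_A(U)$. Now \eqref{eq:comm} gives
$$
[v_{(n)},Y(\omega,z)]=z^nY(\delta\omega,z)\qquad(\omega\in\Omega_A(U),\ n\ge0).
$$
By \eqref{eq:lift}, $\delta_{(n)}$ satisfies the same equation. Both operators kill $\vac$, so they agree on $\cJ_u(U)$. The Lie derivatives then agree by \eqref{eq:chiralCartan}.
\end{proof}

\subsection{Transformation Lie Algebroid Cases}
Let a finite-dimensional Lie algebra $\g$ act on $M$ by vector fields $\xi_M$. The \textit{transformation Lie algebroid} is $A=M\times\g$, in which the constant sections have the bracket of $\g$ and $\rho(\xi)=\xi_M$. We apply Theorem \ref{thm:A2} to the inclusion of the constant sections. The constant frame $(\theta^k)$ dual to $(\xi_k)$ satisfies
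\begin{equation}\label{eq:MC}
\dLie\theta^k=-\frac12\sum_{i,j}C_{ij}^k\theta^i\theta^j,\qquad
L_{\xi_i}\theta^k=-\sum_jC_{ij}^k\theta^j,\qquad
\iota_{\xi_i}\theta^k=\delta_{ik}.
\end{equation}

\begin{theorem}\label{thm:C}
For $A=M\times\g$, the differential $\sg[t]$-module $\cJ_A(M)$ is canonically a chiral $W^*$-module.
\end{theorem}
\begin{proof}
Since $\cW'$ is free, there is a vertex superalgebra morphism $\kappa:\cW'\to\cJ_A(M)$ with $\kappa(c^k)=\theta^k$ and $\kappa(\gamma^k)=0$. It does not depend on the basis. Put $Y^{\cA}(x,z)=Y(\kappa x,z)$. By \eqref{eq:dW} and \eqref{eq:MC}, we have $\kappa d_{\cW}=\DLie\kappa$ on generators, and hence everywhere. This gives condition (1) of Definition \ref{df:Wstar}. Conditions (2) and (3) are \eqref{eq:lift} for $\omega=\theta^k$ and $\delta=L_{\xi_i},\iota_{\xi_i}$.
\end{proof}

Let $\cJ_M$ be the jet algebra of the zero bundle on $M$. It is the degree $0$ part of $\cJ_A$, and $L_{\xi,(n)}$ acts on it as $(\xi_M)_{(n)}$. We write $\cJ_M(M)^{\g[t]}$ for the common kernel of these operators.

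\begin{corollary}\label{cor:transf}
Let $G$ be a compact connected commutative Lie group with $\g=\mathrm{Lie}(G)\otimes_{\mathbb{R}}\K$, and let $A=M\times\g$ be a transformation Lie algebroid. Then
$$
H^i_{\mathrm{ch},G}(A)=
\begin{cases}
\cJ_M(M)^{\g[t]},& i=0,\\
0,& i\neq0.
\end{cases}
$$
\end{corollary}
\begin{proof}
In a chart with the constant frame, $\iota_{\xi_j,(n)}=\partial/\partial\theta^j_n$. The common kernel of these operators is the degree $0$ part. So the basic complex is $\cJ_M(M)^{\g[t]}$, placed in degree $0$. Apply Theorems \ref{thm:C} and \ref{thm:B}.
\end{proof}

Finally, let $G$ be a Poisson-Lie group with dual group $G^*$. The left invariant $1$-forms give a Lie algebra morphism from $\g$ to the sections of the cotangent Lie algebroid $T^*G^*$.

\begin{proposition}
If $G$ is compact, connected and commutative, then $H_{\mathrm{ch},G}(T^*G^*)$ is $\cJ_{G^*}(G^*)$, placed in degree $0$.
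\end{proposition}
\begin{proof}
A multiplicative bivector field on a connected Lie group is determined by its derivative at the identity \cite{LW}. For the Poisson structure of $G^*$, this derivative is dual to the bracket of $\g$, so the Poisson structure is zero. Hence $T^*G^*$ has zero anchor and zero bracket. The left invariant forms identify it with the transformation Lie algebroid of the trivial action, and Corollary \ref{cor:transf} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} A.~Alekseev and E.~Meinrenken, \emph{Lie theory and the Chern-Weil homomorphism}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 303--338; arXiv:math/0308135.
\bibitem{Bor} R.~E. Borcherds, \emph{Vertex algebras, Kac-Moody algebras, and the Monster}, Proc. Nat. Acad. Sci. U.S.A. \textbf{83} (1986), 3068--3071.
\bibitem{Car} H.~Cartan, \emph{La transgression dans un groupe de Lie et dans un espace fibr\'e principal}, Colloque de Topologie, C.B.R.M., Bruxelles (1950), 57--71.
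\bibitem{FF} B.~Feigin and E.~Frenkel, \emph{Semi-infinite Weil complex and the Virasoro algebra}, Comm. Math. Phys. \textbf{137} (1991), 617--639.
\bibitem{FBZ} E.~Frenkel and D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Amer. Math. Soc., 2004.
\bibitem{Gin} V.~L. Ginzburg, \emph{Equivariant Poisson cohomology and a spectral sequence associated with a moment map}, Internat. J. Math. \textbf{10} (1999), 977--1010.
\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Supersymmetry and equivariant de Rham theory}, Springer, 1999.
\bibitem{LL} B.~H. Lian and A.~R. Linshaw, \emph{Chiral equivariant cohomology I}, Adv. Math. \textbf{209} (2007), 99--161.
\bibitem{LLS} B.~H. Lian, A.~R. Linshaw and B.~Song, \emph{Chiral equivariant cohomology II}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4739--4776.
\bibitem{LSS} A.~R. Linshaw, G.~W. Schwarz and B.~Song, \emph{Arc spaces and the vertex algebra commutant problem}, arXiv:1201.0161.
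\bibitem{LW} J.-H. Lu and A.~Weinstein, \emph{Poisson Lie groups, dressing transformations, and Bruhat decompositions}, J. Differential Geom. \textbf{31} (1990), 501--526.
\bibitem{Mac} K.~C.~H. Mackenzie, \emph{General theory of Lie groupoids and Lie algebroids}, Cambridge Univ. Press, 2005.
\bibitem{MST} F.~Malikov, V.~Schechtman and B.~Tsygan, \emph{Chiral Cartan calculus}, arXiv:2312.01834.
\bibitem{MSV} F.~Malikov, V.~Schechtman and A.~Vaintrob, \emph{Chiral de Rham complex}, Comm. Math. Phys. \textbf{204} (1999), 439--473.
\bibitem{Mor} A.~Morimoto, \emph{Liftings of tensor fields and connections to tangent bundles of higher order}, Nagoya Math. J. \textbf{40} (1970), 99--120.
\bibitem{Nic} L.~I. Nicolaescu, \emph{On a theorem of Henri Cartan concerning the equivariant cohomology}, arXiv:math/0005068.
\bibitem{Oku} M.~Okumura, \emph{Vertex algebras and the equivariant Lie algebroid cohomology}, arXiv:1305.6439.
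\bibitem{Vai} A.~Yu. Vaintrob, \emph{Lie algebroids and homological vector fields}, Russian Math. Surveys \textbf{52} (1997), 428--429.
\bibitem{Vor} Th.~Th. Voronov, \emph{$Q$-manifolds and Mackenzie theory}, arXiv:1206.3622.
\end{thebibliography}

\end{document}
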